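\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NE}{{\cal N}}
\newcommand{\FF}{{\cal F}}
\newcommand{\one}{{\bf 1}}
\newcommand{\inner}[2]{{\langle #1, #2 \rangle}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\Qed}{\hfill$\Box$\medskip}
\newcommand{\Case}[1]{\medskip\noindent\underline{\bf Case No #1:} }
\newcounter{mysec}
\newcommand{\mysection}[1]{\vskip 0.25in
  \refstepcounter{mysec}\noindent{\large\bf \S\themysec.\ {#1}}\par\nopagebreak}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large \bf The Steinhaus tiling problem and the size of\\ its non-measurable solutions}\\
\ \\
\small Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
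We prove that no bounded subset of the plane, measurable or not, meets every
isometric copy of $\ZZ^2$ in exactly one point. More precisely, no such set lies in a
measurable set $E$ with $\int_E(1+|x|)^\alpha\,dx<\infty$ if $\alpha>0$, while some do
if $\alpha<0$. In dimension $d\ge3$ a set with the corresponding property must have
inner measure zero and infinite outer measure. The negative results come from an
uncertainty principle for functions whose Fourier Transform vanishes on the spheres
through the lattice points. The planar case $\alpha=0$ is not decided here.
\end{abstract}

\mysection{The Steinhaus problem without measurability}

A {\em placement} of $\ZZ^d$ is a set $x+\rho\ZZ^d$, with $x\in\RR^d$ and
$\rho\in SO(d)$. A {\em Steinhaus set} is a subset of $\RR^d$ which has exactly one
point in every placement. The question whether the plane contains such a set goes back
to Steinhaus in the 1950s. Jackson and Mauldin \cite{JM} showed, by transfinite
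induction, that it does. For $d=3$ existence is unknown \cite{GM}.

This paper is about how large such a set is forced to be. Sierpi\'nski \cite{S} proved
that a planar Steinhaus set is neither compact nor open and bounded. Croft \cite{C} and
Beck \cite{B} excluded all bounded measurable sets. After work of Kolountzakis
\cite{K96}, Kolountzakis and Wolff \cite{KW} proved that a measurable planar Steinhaus
set $E$ satisfies
\begin{equation}\label{kw}
\int_E|x|^\alpha\,dx=\infty\quad\mbox{for all }\alpha>46/27 .
\end{equation}
Their exponent depends on the error term in the circle problem, and the conjectured
bound for that error would only lead to $\alpha>1$ (see \cite[\S2.3]{K04}). For $d\ge3$
there are no measurable Steinhaus sets. This was proved in \cite{KW} and again, by means
of quadratic forms, by Kolountzakis and Papadimitrakis \cite{KP}.

All these results assume measurability, so none of them is known to apply to the sets
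of Jackson and Mauldin. As far as we know it has remained open even whether a Steinhaus
set can be bounded (see \cite{JM,JMs} for the questions left by their construction).
Making no assumption of measurability, we prove the following.

\begin{itemize}
\item[(A)] {\em If a measurable $E\subseteq\RR^2$ contains a Steinhaus set then
$\int_E(1+|x|)^\alpha\,dx=\infty$ for every $\alpha>0$. In particular every Steinhaus set
is unbounded} (Theorem \ref{th:2}).
\item[(B)] {\em There is an open $E\subseteq\RR^2$ which contains a Steinhaus set and has
$\int_E(1+|x|)^\alpha\,dx<\infty$ for every $\alpha<0$} (Theorem \ref{th:exist}).
\item[(C)] {\em For $d\ge3$ every Steinhaus set has infinite outer measure and zero inner
measure} (Theorems \ref{th:3} and \ref{th:inner}).
\end{itemize}

The critical exponent in the plane is therefore $0$. For measurable sets (A) extends
\eqref{kw} to all $\alpha>0$, and (C) strengthens the theorem of \cite{KW,KP}. We do not
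settle the planar endpoint $\alpha=0$, which includes the measurable Steinhaus problem,
nor the existence question for $d=3$.

For (A), and for the outer measure in (C), much less than the Steinhaus property is
needed. Call $S\subseteq\RR^d$ a {\em weak Steinhaus set} if there are an integer $k\ge1$
(the level) and a dense set of rotations $\rho$ for each of which
$$
\#\bigl(S\cap(x+\rho\ZZ^d)\bigr)=k\quad\mbox{for all $x$ outside a null set}.
$$
This covers both the sets of \cite{JM} and the sets considered in \cite{KW,KP}.

We write $e(t)=e^{2\pi it}$ and $\ft f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$, and assume
$d\ge2$ throughout. A {\em Steinhaus function} will be any $f\in L^1(\RR^d)$ such that
\begin{equation}\label{tile}
\sum_{n\in\ZZ^d}f(x+\rho n)=\int f,\quad\mbox{a.e.}(x),
\end{equation}
for every rotation $\rho$. We allow $\int f=0$. The Fourier coefficients of the left side
are the values of $\ft f$ on $\rho\ZZ^d$. Hence $f$ is a Steinhaus function precisely when
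$\ft f(\xi)=0$ whenever $|\xi|^2$ is a positive sum of $d$ integer squares. As $\ft f$ is
continuous, it is enough to know \eqref{tile} for a dense set of rotations.

Steinhaus functions are plentiful, and the proofs in \cite{KW,KP} for $d\ge3$ depend on
the fact that an indicator function is integer valued. When we average a non-measurable
set to obtain a function, integrality is lost, and only the support is remembered. So we
show that the support alone gives a contradiction: {\em a non-zero Steinhaus function
cannot be supported on a set of finite measure if $d\ge3$, nor, if it is in $L^2$, on a
planar set with a finite moment of positive order.} This is an analogue of the theorem of
Benedicks \cite{Be} and Amrein and Berthier \cite{AB}, in which $\ft f$ is assumed to
vanish only on a null set.

The reduction is in \S\ref{sec:key}. We treat $d\ge3$ first, in \S\ref{sec:3}, because
it is easier. The plane is in \S\ref{sec:2}, and (B) is proved in \S\ref{sec:exist}.

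\mysection{The key reduction}\label{sec:key}

Fix a {\em Banach measure}, that is, a finitely additive, translation invariant function
$m$, from all subsets of $\RR^d$ to $[0,\infty]$, which extends Lebesgue measure
\cite[Corollary 12.9]{TW}. Grepstad, Kolountzakis and Spyridakis \cite{GKS} used such a
measure to show that lattices with a bounded common fundamental domain have the same
volume. We use it locally, to produce a density.

\begin{theorem}\label{th:density}
Suppose that a weak Steinhaus set $S$ of level $k$ is contained in a measurable set $E$ of
finite measure. Then there is a Steinhaus function $f$ with $0\le f\le\one_E$ and
$\int f=k$.
\end{theorem}
\Proof
For measurable $A$ put $\nu(A)=m(S\cap A)$. This is finitely additive and
$\nu(A)\le|E\cap A|$. So $\nu(A_n)\to0$ whenever $A_n$ decreases to the empty set, and
$\nu$ is countably additive. By the Radon--Nikodym theorem it has a density $f$ with
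$0\le f\le\one_E$.

Let $\Lambda=\rho\ZZ^d$, with $\rho$ in the given dense set, and let $A$ be a measurable
subset of a fundamental cube $Q$ of $\Lambda$. For a finite $\Phi\subset\Lambda$ let
$A_\Phi=A\cap\bigcup_{\lambda\in\Lambda\setminus\Phi}(E-\lambda)$. Then
$$
|A_\Phi|\le\sum_{\lambda\in\Lambda\setminus\Phi}|E\cap(Q+\lambda)|,
$$
which tends to $0$ as $\Phi$ increases to $\Lambda$. Outside a null set we have
$$
k\one_{A\setminus A_\Phi}\le\sum_{\lambda\in\Phi}\one_{A\cap(S-\lambda)}\le k\one_A .
$$
These are simple functions, so we may integrate them with respect to $m$. By translation
invariance $m(A\cap(S-\lambda))=\nu(A+\lambda)$, and we get
$$
k|A\setminus A_\Phi|\le\int_A\sum_{\lambda\in\Phi}f(x+\lambda)\,dx\le k|A| .
$$
Let $\Phi$ increase to $\Lambda$. As $A$ is arbitrary,
$\sum_{\lambda\in\Lambda}f(x+\lambda)=k$ almost everywhere, and integration over $Q$ gives
$\int f=k$.
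\Qed

For $\alpha\ge0$ write $w(x)=(1+|x|)^\alpha$, and call a measurable set $E$
{\em $\alpha$-small} if $\int_Ew<\infty$. Let $\NE(E)$ be the space of those Steinhaus
functions which are in $L^2$ and vanish off $E$. The next step is the translation argument
of Amrein and Berthier \cite{AB}.

Suppose that $E$ is $\alpha$-small and $0\ne f\in\NE(E)$. For $|h|\le1$,
$$
\int_{(E+h)\setminus E}w\le2^\alpha\int_{E\setminus(E-h)}w .
$$
This tends to $0$ with $h$, because $|E\setminus(E-h)|\to0$ and $w\in L^1(E)$. So we can
choose distinct $h_1,h_2,\ldots$ in the unit ball for which $E'=\bigcup_n(E+h_n)$ is still
$\alpha$-small. All the translates $f(\cdot-h_n)$ are in $\NE(E')$. They are linearly
independent, since a relation among them would make an exponential polynomial
$\sum c_ne(-h_n\cdot\xi)$ vanish on the non-empty open set where $\ft f\ne0$. Thus
$\NE(E')$ has infinite dimension. Together with Theorem \ref{th:density} this proves the
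following criterion.

\begin{theorem}\label{th:main}
Fix $d$ and $\alpha\ge0$, and suppose that $\NE(E)$ has finite dimension for every
$\alpha$-small $E\subseteq\RR^d$. Then $\NE(E)=\{0\}$ for every such $E$, and no
$\alpha$-small set contains a weak Steinhaus set.
\end{theorem}

To verify the hypothesis we shall place $\NE(E)$ in an eigenspace of a compact operator,
for a non-zero eigenvalue.

\mysection{Dimension $d\ge3$}\label{sec:3}

For real $s\ne0$ the function $e(s|\xi|^2)$ is the Fourier Transform, in the sense of
distributions, of
\begin{equation}\label{gauss}
k_s(x)=(-2is)^{-d/2}\,e\bigl(-|x|^2/(4s)\bigr).
\end{equation}
Since $d\ge3$, the series
$$
K(x)=\sum_{j\ne0}e(-j/4)\,k_{j/4}(x)
$$
converges uniformly to a bounded continuous function.

\begin{theorem}\label{th:3}
Let $d\ge3$. Every Steinhaus function satisfies $f=-K*f$. If it vanishes off a set of finite
measure then it is $0$. Every weak Steinhaus set has infinite outer measure.
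\end{theorem}
\Proof
As in \cite{KW}, we apply Poisson summation in the variable $|\xi|^2$. Let $\phi$ be a
Schwartz function and set
$$
G(t)=\frac12\,t^{d/2-1}\int_{S^{d-1}}\ft f(\sqrt t\,\omega)\,
\overline{\ft\phi(\sqrt t\,\omega)}\,d\omega\quad(t>0),
$$
and $G(t)=0$ for $t\le0$. This function is continuous on $\RR$ and decays rapidly. For
$s\ne0$, polar coordinates and \eqref{gauss} give
$$
\int G(t)e(st)\,dt=\int e(s|\xi|^2)\ft f(\xi)\overline{\ft\phi(\xi)}\,d\xi
=\inner{k_s*f}{\phi}=O(|s|^{-d/2}).
$$
For $s=0$ the integral is $\inner f\phi$. The Poisson summation formula therefore holds
pointwise for $G$, and
$$
4\sum_{n\in\ZZ}G(4n+1)=\sum_{j\in\ZZ}e(-j/4)\int G(t)e(jt/4)\,dt=\inner{f+K*f}{\phi}.
$$
Each positive integer $4n+1$ is a sum of three squares, so the left side is $0$. This
proves $f=-K*f$. In particular $f$ is bounded, hence in $L^2$.

If $|E|<\infty$, the bounded kernel $K(x-y)$ defines a Hilbert--Schmidt operator on
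$L^2(E)$, and $\NE(E)$ lies in its eigenspace for the eigenvalue $-1$. Theorem
\ref{th:main}, with $\alpha=0$, gives the other two assertions.
\Qed

The identity $f=-K*f$ is an explicit form of the theorem of \cite{KW} that Steinhaus
functions are continuous for $d\ge3$. (See \cite{Ko} for $L^p$ versions of that theorem.)
The same kernels control the inner measure.

\begin{theorem}\label{th:inner}
For $d\ge3$ a Steinhaus set has no measurable subset of positive measure.
\end{theorem}
\Proof
Otherwise the Steinhaus set $S$ contains a compact set $A$ with $|A|>0$. The set
$$
Z=\{z\in\RR^d:\ |z-a|^2\notin4\ZZ+1\mbox{ for all }a\in A\}
$$
is open. It contains $S$, since two points at distance $\sqrt{4n+1}$ lie in a common
placement. Let $Y\subseteq Z$ be compact. On $Y\times A$ the quantity
$\theta=(|y-a|^2-1)/4$ stays away from the integers, so the Fej\'er kernel
$\sum_{|j|<N}(1-|j|/N)e(j\theta)$ tends to $0$ uniformly there. We integrate it over
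$Y\times A$ and isolate the term $j=0$:
$$
|Y||A|\le\sum_{j\ne0}\left|\int_Y\int_Ae(j|y-a|^2/4)\,da\,dy\right|
\le\sum_{j\ne0}|j/2|^{-d/2}\,|Y|^{1/2}|A|^{1/2}.
$$
The last step is Plancherel's theorem, the Fourier Transform of $e(s|x|^2)$ having modulus
$|2s|^{-d/2}$. Hence $|Y|\le C_d/|A|$ for every such $Y$. So $|Z|<\infty$, contrary to
Theorem \ref{th:3}.
\Qed

\mysection{Dimension $d=2$}\label{sec:2}

The argument of \S\ref{sec:3} fails in the plane. The series for $K$ does not converge
absolutely, and the sums of two squares contain no infinite arithmetic progression. It is
the gaps between these numbers that limit the exponent in \eqref{kw}. We avoid the gaps by
averaging \eqref{tile} itself over the rotations. The resulting operator has a
{\em positive} kernel, carried by circles, and in estimating its norm we are free to add
the circles that are missing.

Let $\sigma_r$ be the uniform probability measure on the circle $|x|=r$. For $R\ge1$ put
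$$
\mu_R=\sum_{R^2\le n<4R^2}\sigma_{\sqrt n},
$$
where $n$ runs over {\em all} integers in this range. We need a classical bound for
exponential sums.

\begin{theorem}\label{th:vdc}
{\rm (van der Corput; see \cite[Chapter 3]{GK})}
Let $q\ge0$ be an integer and $M=2^{q+2}-2$. For all real $N,H\ge1$ and every interval
$I\subseteq[N,4N]$,
$$
\Bigl|\sum_{n\in I}e\bigl(H\sqrt{Nn}\bigr)\Bigr|
\le C_q\,H^{\frac12-\frac{q+1}M}\,N^{\frac12+\frac1M}.
$$
\end{theorem}

In the usual notation this is the exponent pair $BA^qB(0,1)$. What matters to us is that
the saving in the exponent of $H$ is $q+1$ times the loss in the exponent of $N$.

\begin{lemma}\label{lm:circles}
For every $\eta>0$ there are $c,C>0$ such that, for all $R\ge1$ and
$u,v\in L^1\cap L^2(\RR^2)$,
$$
|\inner{\mu_R*u}{v}|\le CR^\eta\|u\|_1\|v\|_1+CR^{-c}\|u\|_2\|v\|_2 .
$$
\end{lemma}
\Proof
Fix a Schwartz function $\phi$ with $0\le\ft\phi\le1$ and $\ft\phi=1$ on the unit disk.
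Let $L=R^{1+\eta}$ and $\phi_L(x)=L^2\phi(Lx)$, and split
$$
\mu_R=\mu_R*\phi_L+(\mu_R-\mu_R*\phi_L).
$$

The radii of our circles are at least $1/(4R)$ apart. A disk of radius $1/L$ therefore
meets $O(1)$ of them, and receives mass $O(1/(RL))$ from each. By the rapid decay of $\phi$,
$$
\|\mu_R*\phi_L\|_\infty\le CL^2/(RL)=CR^\eta .
$$
This accounts for the first term.

The Fourier Transform of the second part vanishes for $|\xi|\le L$ and is at most
$|\ft{\mu_R}|$ in modulus. So it remains to show that $|\ft{\mu_R}(\xi)|\le CR^{-c}$ when
$|\xi|=HR$ with $H\ge R^\eta$. We have $\ft{\sigma_r}(\xi)=J_0(2\pi r|\xi|)$ and
$$
J_0(z)=\sqrt{2/(\pi z)}\,\cos(z-\pi/4)+O(z^{-3/2}).
$$
The error terms contribute $O(R^2(HR^2)^{-3/2})=O(R^{-1})$ to $\ft{\mu_R}(\xi)$. In the
main terms we remove the monotone factor $n^{-1/4}$ by partial summation and apply Theorem
\ref{th:vdc} with $N=R^2$. Their sum is at most a constant times
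$$
(HR^2)^{-1/2}\,H^{\frac12-\frac{q+1}M}R^{1+\frac2M}
=\bigl(H^{-(q+1)}R^2\bigr)^{1/M}.
$$
If $q$ is chosen so that $(q+1)\eta\ge3$, this is at most $R^{-1/M}$.
\Qed

\begin{theorem}\label{th:2}
Let $\alpha>0$ and let $E\subseteq\RR^2$ be measurable, with
$\int_E(1+|x|)^\alpha\,dx<\infty$. Then the only Steinhaus function in $L^2$ which vanishes
off $E$ is $0$, and $E$ contains no weak Steinhaus set.
\end{theorem}
\Proof
Let $r(n)$ be the number of points of $\ZZ^2$ on the circle $|x|^2=n$. For $R=1,2,4,\ldots$
define an operator on $L^2(E)$ by
$$
T_Rf=\one_E\cdot(\tau_R*f),\qquad \tau_R=\sum_{R^2\le n<4R^2}r(n)\sigma_{\sqrt n}.
$$
Each $T_R$ is compact. Indeed, $\ft{\tau_R}$ tends to $0$ at infinity, so it is a uniform
limit of bounded multipliers of compact support. These have bounded convolution kernels,
and so give Hilbert--Schmidt operators on $L^2(E)$.

Next we estimate $\|T_R\|$. By the divisor bound, $r(n)=O_\epsilon(n^\epsilon)$ for every
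$\epsilon>0$. Thus $0\le\tau_R\le C_\epsilon R^\epsilon\mu_R$. Let
$E_R=E\cap\{|x|\ge R/2\}$, so that $|E_R|\le CR^{-\alpha}$. Of two points of $E$ at distance
at least $R$, one is in $E_R$. Hence, for $f,g\in L^2(E)$ of norm $1$,
$$
|\inner{T_Rf}{g}|\le C_\epsilon R^\epsilon
\Bigl(\inner{\mu_R*(|f|\one_{E_R})}{|g|}+\inner{\mu_R*|f|}{|g|\one_{E_R}}\Bigr).
$$
By the Cauchy--Schwarz inequality $\|f\|_1\le|E|^{1/2}$ and
$\|f\one_{E_R}\|_1\le CR^{-\alpha/2}$, and likewise for $g$. Lemma \ref{lm:circles}, with
$\eta=\alpha/4$, now gives
$$
\|T_R\|\le C'R^\epsilon\bigl(R^{-\alpha/4}+R^{-c}\bigr),
$$
where $c>0$ depends only on $\alpha$ and $C'$ does not depend on $R$. Take
$\epsilon<\min\{\alpha/4,c\}$. Then $T=\sum_RT_R$ converges in norm, and $T$ is compact.

Finally let $f\in\NE(E)$, and let $g\in L^2(E)$ be bounded and of bounded support. Multiply
\eqref{tile} by $\overline{g(x)}$, integrate in $x$ and average over $\rho$. The sum and the
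integrals may be interchanged, because $\sum_n|g(x-\rho n)|$ is bounded uniformly in $x$
and $\rho$. We obtain
$$
\inner fg+\sum_R\inner{T_Rf}{g}=\inner{f}{\one_E}\inner{\one_E}{g}.
$$
Such $g$ are dense in $L^2(E)$, so
\begin{equation}\label{fixed}
f=\inner{f}{\one_E}\one_E-Tf .
\end{equation}
The right side is a compact operator applied to $f$. Therefore $\NE(E)$ has finite
dimension. This holds for every $\alpha$-small $E$, and Theorem \ref{th:main} applies.
\Qed

\noindent{\bf Remarks.}

1. For bounded sets no arithmetic is needed, and $\ZZ^d$ may be replaced by {\em any} lattice
$\Lambda$ of full rank in $\RR^d$, $d\ge2$. The constant in \eqref{tile} is then multiplied
by the density of $\Lambda$. If $E$ is bounded, the operator $T$ in \eqref{fixed} is a
finite sum of spherical averages restricted to $E$, so it is compact. The set $E'$ of
\S\ref{sec:key} is bounded too. Hence no bounded set meets all the isometric copies of
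$\Lambda$ in the same positive number of points.

2. Apply Theorems \ref{th:3} and \ref{th:2} to $\one_A-\one_B$. If two measurable sets $A$
and $B$ contain equally many points of almost every placement, then they agree up to a null
set, provided they have finite measure ($d\ge3$) or are $\alpha$-small for some $\alpha>0$
($d=2$).

\mysection{Negative exponents in dimension $2$}\label{sec:exist}

Theorem \ref{th:2} is false for every $\alpha<0$:

\begin{theorem}\label{th:exist}
Every $\Omega\subseteq\RR^2$ which contains arbitrarily large disks contains a Steinhaus set.
\end{theorem}

To get (B), take for $\Omega$ the union of the open disks with centers $(3^n,0)$ and radii
$n$. By placing the disks further apart one can make the measure of $\Omega\cap\{|x|\le R\}$
tend to infinity as slowly as one wishes.

The plan of the proof is that of Jackson and Mauldin \cite{JM}: an arithmetic extension
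lemma, a geometric lemma, and a transfinite induction of the kind introduced by Davies
\cite{D}. We have to see that each new point can be chosen in $\Omega$, so we give the whole
argument. Lemma \ref{lm:arith} is their extension property, proved here by an explicit
formula. Lemma \ref{lm:geom} takes the place of their result on four-bar linkages.

Identify $\RR^2$ with $\CC$. The placements are the sets $a+u\ZZ[i]$ with $|u|=1$. Call a set
{\em free} if the squared distance between two distinct points of it is never an integer. A
free set has at most one point in each placement. For $0\ne\gamma\in\ZZ[i]$, a
{\em $\gamma$-set} is a free subset of $\gamma^{-1}\ZZ[i]$ with $|\gamma|^2$ elements.

\begin{lemma}\label{lm:arith}
{\rm (a)} A $\gamma$-set remains one if each of its points is moved by an arbitrary element
of $\bar\gamma\ZZ[i]$.

{\rm (b)} If $\gamma$ divides $\gamma'$, every $\gamma$-set is contained in a $\gamma'$-set.

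{\rm (c)} If $n$ is a positive integer, an $n$-set meets every placement contained in
$n^{-1}\ZZ[i]$.
\end{lemma}
\Proof
If $z\in\gamma^{-1}\ZZ[i]$ and $\beta\in\ZZ[i]$ then
$|z+\bar\gamma\beta|^2-|z|^2=2{\rm Re}(z\gamma\bar\beta)+|\gamma\beta|^2$ is an integer. This
gives (a). In (c) the placement is a coset of a subgroup of index $n^2$ in $n^{-1}\ZZ[i]$,
and the $n^2$ points lie in different cosets of that subgroup.

For (b) we may assume that $\gamma'=\gamma\pi$, with $\pi$ a Gaussian prime. Let $A$ be a
$\gamma$-set, write $v_\pi$ for the $\pi$-adic valuation, and let $s=v_\pi(\gamma)$. We shall
find $W\subset(\gamma\pi)^{-1}\ZZ[i]$, containing $0$ and with $|\pi|^2$ elements, such that
$|z|^2\notin\ZZ$ whenever
$$
z=\delta+\omega-\omega',\qquad\delta\in A-A,\quad\omega,\omega'\in W,\quad\omega\ne\omega'.
$$
Then $A+W$ is the required $\gamma'$-set.

\Case{1} $\pi$ and $\bar\pi$ are associates.

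Let $W\ni0$ be a set of representatives for $(\gamma\pi)^{-1}\ZZ[i]$ modulo
$\gamma^{-1}\ZZ[i]$. Then $v_\pi(\bar z)=v_\pi(z)=-s-1<0$, so $z\bar z$ is not an integer.

\Case{2} $\pi$ and $\bar\pi$ are not associates.

Now $p=\pi\bar\pi$ is a rational prime. Write $\gamma=\pi^s\bar\pi^t\gamma_0$ with $\gamma_0$
prime to $p$, and put
$$
\zeta=\bar\pi^s\bar\gamma_0\,\pi^{-s-1},\qquad W=\{0,\zeta,\ldots,(p-1)\zeta\}.
$$
Suppose that $z=\delta+j\zeta$, with $0<|j|<p$, has $|z|^2\in\ZZ$. Since $v_\pi(z)=-s-1$, we
must have $v_{\bar\pi}(z)\ge s+1$. But $v_{\bar\pi}(j\zeta)=s$, so $v_{\bar\pi}(\delta)=s$.
Thus $\delta\ne0$ and, as $v_\pi(\delta)\ge-s$, the denominator of $|\delta|^2$ is prime to
$p$. On the other hand
$$
|\delta|^2=|z|^2-2j\,{\rm Re}(\delta\bar\zeta)-j^2|\zeta|^2,
$$
where $\delta\bar\zeta=(\delta\gamma)\bar\pi^{-s-t-1}$ and $|\zeta|^2=|\gamma_0|^2/p$. So this
denominator is a power of $p$. Hence $|\delta|^2\in\ZZ$, although $A$ is free.
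\Qed

A {\em rational plane} is a set $V=a+u\QQ(i)$ with $|u|=1$. Any two distinct points $x,y$ of
$V$ determine it, since $V=x+(y-x)\QQ(i)$. Say that two points are {\em tied} if their squared
distance is rational. We note that
\begin{equation}\label{line}
\mbox{if $z\notin V$ then the points of $V$ tied to $z$ are collinear.}
\end{equation}
Indeed, we may suppose $V=\QQ(i)$. Three non-collinear points tied to $z$ would give, by
subtraction, two independent rational linear equations for the coordinates of $z$.

From now on {\em field} means an algebraically closed subfield of $\CC$ which is stable under
conjugation. A rational plane with two points in a field is contained in that field.

\begin{lemma}\label{lm:geom}
Let $N$ be a field, $V$ a rational plane not contained in $N$, and $Z\subseteq N\setminus V$ a
free set. In any placement contained in $V$, the points which are tied to some point of $Z$
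lie on finitely many lines.
\end{lemma}
\Proof
Since $V\cap N$ has at most one point, we may assume that some $a\in V\setminus N$ is tied to
a point of $Z$. After a translation by an element of $N$ the latter point is $0$. Thus
$V=a+u\QQ(i)$, with $\bar u=1/u$ and $\bar a=t/a$ for a rational $t>0$. Let $x=a+uq$,
$q\in\QQ(i)$, be tied to $z\in Z$.

\Case{1} $u\in N$.

Put $b=z-uq\in N$. Then $|x-z|^2=t+|b|^2-\bar ba-bt/a$ is in $N$. As $a$ is transcendental
over $N$ this forces $b=0$, that is, $x=z+a$. The free set $Z+a$ has at most one point in a
placement.

\Case{2} $u\notin N$.

Expanding $|x-z|^2$ we find that
\begin{equation}\label{six}
tq\,\frac ua+\bar q\,\frac au-\bar z\,a-\frac{tz}a-q\bar z\,u-\frac{\bar qz}u\ \in N .
\end{equation}
Since $u$ is transcendental over $N$, there is a valuation $v$ of $N(a,u)$, trivial on $N$,
with $v(u)<0$. Fix it, independently of $x$ and $z$. If $qz\ne0$, the six terms in
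\eqref{six} have the valuations $\pm v(u/a)$, $\pm v(a)$, $\pm v(u)$. The least of these is
negative, so it has to occur twice. The largest of $|v(u/a)|$, $|v(a)|$, $|v(u)|$ is the sum of
the other two. It follows that $v(a)=0$ or $v(u/a)=0$.

If $v(a)=0$, the terms of negative valuation add up to $qu(t/a-\bar z)$. So
$v(t/a-\bar z)>0$, which holds for at most one $z\in N$. If $v(u/a)=0$, they add up to
$-\bar zu(a/u+q)$. So $v(a/u+q)>0$, which holds for at most one $q$.

Taking $q=0$ and $z=0$ into account as well, we see that, with at most two exceptions, each
of our points $x$ is tied to one of at most two fixed points of $Z$. Now use \eqref{line}.
\Qed

\noindent{\bf Proof of Theorem \ref{th:exist}.}
Let $\FF$ be a finite family of fields. Call $S$ {\em good for} $\FF$ if
\begin{itemize}
\item[(i)] $S$ is free and $S\subseteq\Omega\cap\bigcup\FF$,
\item[(ii)] $S$ meets every placement which is contained in a member of $\FF$, and
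\item[(iii)] any two distinct tied points of $S$ lie in a rational plane which is contained
in a member of $\FF$.
\end{itemize}
We claim that {\em for every field $N$ and every finite $\FF$, each set good for $\FF$ is
contained in a set good for $\FF\cup\{N\}$.} The Theorem follows by taking $\FF$ and $S$ empty
and $N=\CC$. We prove the claim by induction on the cardinality of $N$.

\Case{1} $N$ is countable.

There are countably many rational planes which lie in $N$ and in no member of $\FF$. We visit
them in a sequence, each of them infinitely often, and add finitely many points to $S$ at each
visit. Throughout, $S$ will be a free subset of $\Omega$, and any two distinct tied points of
$S$ will lie in a rational plane which either is contained in a member of $\FF$ or has been
visited.

Before the first visit to $V$, therefore, $S\cap V$ has at most one point. At that time we
identify $V$ isometrically with $\QQ(i)$, in such a way that this point, if there is one,
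becomes $0$. We shall arrange that from the $n$-th visit to $V$ until the next one $S\cap V$
is an $n!$-set.

At the start of the $n$-th visit, $S\cap V$ is contained in an $n!$-set $A$, by Lemma
\ref{lm:arith}(b). Take the points $y\in A\setminus S$ one at a time. For each of them add to
$S$ a point $x\in y+n!\,\ZZ[i]$ which lies in $\Omega$, lies in no other visited plane, and is
tied to no point of the current set $S\setminus V$.

Such an $x$ exists. The candidates all belong to one placement. Each of the finitely many
other visited planes excludes at most one of them. The set $S\setminus V$ consists of a free
subset of each member of $\FF$ and of finitely many further points. By Lemma \ref{lm:geom} and
\eqref{line}, the excluded candidates therefore lie on finitely many lines. In a disk of large
radius $R$ these lines carry $O(R)$ candidates, whereas the number of all candidates is of
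order $R^2$, uniformly in the center. So a large enough disk in $\Omega$ contains a suitable
$x$.

By Lemma \ref{lm:arith}(a), $S\cap V$ is an $n!$-set at the end of the visit. All new tied
pairs are in $V$, so our requirements are preserved. The set obtained after all the visits
satisfies (i) and (iii) for $\FF\cup\{N\}$. A placement contained in $N$ lies in a rational
plane contained in $N$, so (ii) follows from Lemma \ref{lm:arith}(c).

\Case{2} $N$ has uncountable cardinality $\kappa$.

Enumerate $N$ in order type $\kappa$. For $\beta<\kappa$ let $N_\beta$ be the smallest field
containing the first $\beta$ elements. These fields increase, have cardinality less than
$\kappa$, and at a limit ordinal $N_\beta$ is the union of its predecessors. We construct an
increasing sequence of sets $S_\beta\supseteq S$, with $S_\beta$ good for $\FF\cup\{N_\beta\}$.

The inductive hypothesis gives $S_0$. Applied to the field $N_{\beta+1}$ and the family
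$\FF\cup\{N_\beta\}$, it gives $S_{\beta+1}$, since being good for
$\FF\cup\{N_\beta,N_{\beta+1}\}$ is the same as being good for $\FF\cup\{N_{\beta+1}\}$. At limit
ordinals, and finally at $\kappa$, we take unions. Conditions (i) and (iii) clearly pass to the
union. So does (ii), because $a+u\ZZ[i]$ is contained in a field as soon as $a$ and $a+u$ are.
\Qed

\begin{thebibliography}{99}

\bibitem{AB} W. O. Amrein and A. M. Berthier, On support properties of $L^p$-functions and
their Fourier transforms, J. Funct. Anal. {\bf 24} (1977), 258--267.

\bibitem{B} J. Beck, On a lattice-point problem of H. Steinhaus, Studia Sci. Math. Hungar.
{\bf 24} (1989), 263--268.

\bibitem{Be} M. Benedicks, On Fourier transforms of functions supported on sets of finite
Lebesgue measure, J. Math. Anal. Appl. {\bf 106} (1985), 180--183.

\bibitem{C} H. T. Croft, Three lattice-point problems of Steinhaus, Quart. J. Math. Oxford (2)
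{\bf 33} (1982), 71--83.

\bibitem{D} R. O. Davies, Covering the plane with denumerably many curves, J. London Math.
Soc. {\bf 38} (1963), 433--438.

\bibitem{GM} D. Goldstein and R. D. Mauldin, On the Steinhaus tiling problem in three
dimensions, arXiv:1304.8047.

\bibitem{GK} S. W. Graham and G. Kolesnik, {\em Van der Corput's method of exponential sums},
Cambridge Univ. Press, 1991.

\bibitem{GKS} S. Grepstad, M. N. Kolountzakis and E. Spyridakis, Bounded lattice tiles that
pack with another lattice, arXiv:2508.07972.

\bibitem{JM} S. Jackson and R. D. Mauldin, On a lattice problem of H. Steinhaus, J. Amer.
Math. Soc. {\bf 15} (2002), 817--856.

\bibitem{JMs} S. Jackson and R. D. Mauldin, Survey of the Steinhaus tiling problem, Bull.
Symbolic Logic {\bf 9} (2003), 335--361.

\bibitem{K96} M. N. Kolountzakis, A new estimate for a problem of Steinhaus, Internat. Math.
Res. Notices 1996, no. 11, 547--555.

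\bibitem{K04} M. N. Kolountzakis, The study of translational tiling with Fourier Analysis, in
{\em Fourier Analysis and Convexity}, Birkh\"auser, 2004, 131--187.

\bibitem{KP} M. N. Kolountzakis and M. Papadimitrakis, The Steinhaus tiling problem and the
range of certain quadratic forms, Illinois J. Math. {\bf 46} (2002), 947--951.

\bibitem{KW} M. N. Kolountzakis and T. Wolff, On the Steinhaus tiling problem, Mathematika
{\bf 46} (1999), 253--280.

\bibitem{Ko} O. Kovrizhkin, Estimates of functions with vanishing periodizations,
arXiv:math/0212060.

\bibitem{S} W. Sierpi\'nski, Sur un probl\`eme de H. Steinhaus concernant les ensembles de
points sur le plan, Fund. Math. {\bf 46} (1958), 191--194.

\bibitem{TW} G. Tomkowicz and S. Wagon, {\em The Banach--Tarski paradox}, 2nd ed., Cambridge
Univ. Press, 2016.

\end{thebibliography}

\end{document}
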